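\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Xeo}{X^1_{\mathrm{eo}}}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A direct proof of the global classification of even solutions\\
to the generalized Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the good Boussinesq equation on the line with focusing nonlinearity
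$|u|^pu$. Li, Wang and Zhang proved, for $p>6-\varrho$ and some $\varrho>0$, that
an even solution whose energy does not much exceed that of the ground state
scatters, blows up, or is eventually trapped near a standing wave. We give a short
proof of their theorem in the same range of powers and energies. It uses no profile
decomposition, critical element, perturbation theory or ejection lemma. There are two
steps. First, the sharp Gagliardo--Nirenberg inequality gives two virial
inequalities, valid at each fixed time, whose signs are decided by the $L^{p+2}$ norm.
They imply the one-pass theorem, blow-up, and local energy decay. Second, for an
even solution with local energy decay, a bilinear spacetime estimate closes at the full
ground-state energy and gives scattering. As in the original proof, the finer
description of trapped solutions is quoted from Maul\'en.
\end{abstract}

\tableofcontents

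\section{Introduction}
\subsection{Model and setting}
Boussinesq equations describe long waves which travel in both directions and in which
dispersion competes with nonlinearity. This paper concerns real solutions of the
focusing model
\begin{equation}\tag{GBQ}\label{GBQ}
\partial_t^2u-\partial_x^2u+\partial_x^4u+\partial_x^2f(u)=0,
\qquad f(u)=|u|^pu,\quad x\in\R.
\end{equation}
We work with the corresponding system for $\vec u=(u,v)$,
\begin{equation}\label{sys}
\partial_tu=\partial_xv,\qquad \partial_tv=\partial_x\mathcal E(u),
\qquad\text{where }\ \mathcal E(u)=u-\partial_x^2u-f(u).
\end{equation}
The phase space is $X^1=H^1(\R)\times L^2(\R)$, and the conserved energy is
\[
E(\vec u)=\frac12\|\vec u\|_{X^1}^2-\frac1{p+2}\|u\|_{L^{p+2}}^{p+2},\qquad
\|\vec u\|_{X^1}^2=\int_\R\bigl((\partial_xu)^2+u^2+v^2\bigr)\,dx .
\]
The flow preserves the subspace $\Xeo$ of even--odd pairs, those with $u$ even and $v$
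odd. The linear part of \eqref{sys} generates a unitary group $\U(t)$ on $X^1$.

The local theory is classical \cite{BS,Lin,Liu93,CGS}. For the powers considered here
the nonlinear term is Lipschitz on bounded subsets of $X^1$. Hence every datum has a
unique maximal solution in $C((T^-_{\max},T^+_{\max});X^1)$, which depends continuously
on the datum, and whose norm tends to infinity at a finite endpoint.

The standing waves $\pm\vec Q=(\pm Q,0)$ are given by
\[
Q(x)=\Bigl(\frac{p+2}2\Bigr)^{1/p}\operatorname{sech}^{2/p}\Bigl(\frac{px}2\Bigr).
\]
Up to sign and translation, $Q$ is the only nonzero $H^1$ solution of the ordinary
differential equation $\mathcal E(Q)=0$. Bona and Sachs \cite{BS} and Liu \cite{Liu93}
studied the stability of the associated traveling waves. Liu \cite{Liu95} showed that
$\vec Q$ is unstable by blow-up and found criteria for global existence and blow-up
below its energy; see Chen, Guo and Shao \cite{CGS} for higher dimensions.
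Mu\~noz, Poblete and Pozo \cite{MPP} obtained local decay of small solutions from virial
identities. Maul\'en \cite{Ma} constructed a local center-stable manifold
$\mathcal M\subset\Xeo$ at $\vec Q$ and proved local asymptotic stability on it.

\subsection{Main results}
The classification of all solutions up to an energy slightly above the ground state
goes back to Nakanishi and Schlag \cite{NS1,NS2}, for the Klein--Gordon and
Schr\"odinger equations. Krieger, Nakanishi and Schlag \cite{KNS} treated even
Klein--Gordon waves on the line. These works control virial errors by finite
propagation speed or by radial decay, and \eqref{GBQ} offers neither.
Li, Wang and Zhang overcame this obstacle and proved the following result
\cite[Theorem~1.1]{LWZ}. Our purpose is to give a simpler proof of it.

\begin{thm}[Global classification of even solutions]\label{main}
There exists $\varrho>0$ with the following property. For each $p>6-\varrho$ one can
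find $\eps_E,\delta>0$ such that any solution with data $\vec u_0\in\Xeo$ and
$E(\vec u_0)<E(\vec Q)+\eps_E^2$ has exactly one of three forward behaviors.
\begin{enumerate}
\item[\textup{(1)}] Scattering: $T^+_{\max}=\infty$, and
$\|\vec u(t)-\U(t)\vec u_+\|_{X^1}\to0$ as $t\to\infty$ for some $\vec u_+\in\Xeo$.
\item[\textup{(2)}] Blow-up: $T^+_{\max}<\infty$, and $\|\vec u(t)\|_{X^1}\to\infty$ as
$t\uparrow T^+_{\max}$.
\item[\textup{(3)}] Trapping: $T^+_{\max}=\infty$, and for some $t_0\ge0$ and
$\varsigma\in\{1,-1\}$,
\[
\varsigma\vec u(t_0)\in\mathcal M,\qquad
\sup_{t\ge t_0}\|\vec u(t)-\varsigma\vec Q\|_{X^1}\le\delta .
\]
Moreover $u(t)\to\varsigma Q$ in $L^2(I)\cap L^\infty(I)$ as $t\to\infty$, for each
compact interval $I$.
\end{enumerate}
The same trichotomy holds backward in time, with $\mathcal T\mathcal M$ in place of
$\mathcal M$, where $\mathcal T(u,v)=(u,-v)$.
\end{thm}

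In \cite{LWZ} this theorem rests on a dichotomy below the ground-state energy
\cite[Theorem~1.2]{LWZ}. Here the dichotomy is a by-product. Let
$K_1(\vec u)=\|\vec u\|_{X^1}^2-\|u\|_{L^{p+2}}^{p+2}$.

\begin{thm}[Sub-threshold dynamics]\label{sub}
Let $p>6-\varrho$, and let $\vec u_0\in\Xeo\setminus\{0\}$ have energy less than
$E(\vec Q)$. Then $K_1(\vec u(t))$ never vanishes. If it is positive, the solution
is global and scatters in both time directions. If it is negative, the solution blows
up in finite time in both directions.
\end{thm}

The proof in \cite{LWZ} first shows that data without symmetry scatter up to an energy
just above $E(\vec Q)/2$. This excludes pairs of escaping profiles in the
concentration--compactness method of Kenig and Merle \cite{KM}. That method is then
applied three times: below the threshold, inside the one-pass theorem, and above the
threshold. Near $\pm\vec Q$ the proof uses spectral coordinates and an ejection lemma,
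and the powers $p\le6$ require a second set of function spaces. An earlier
sub-threshold statement of Chen and Shao, and a gap in its proof, are discussed in
\cite[Section~1.3]{LWZ}. More recently, Li and Wang \cite{LW} classified data without
symmetry in a small neighborhood of the standing waves, for $p>6$. Their argument uses
the compactness result of \cite{LWZ} and does not cover the whole energy region.
We know of no other proof of Theorem~\ref{main}.

\begin{Remark}
No result of \cite{LWZ} or \cite{LW} is used below. Beyond the local theory, we quote
the sharp Gagliardo--Nirenberg inequality \eqref{GN} and Maul\'en's
Theorem~\ref{maulen}. The latter enters only at the end, as in \cite{LWZ}, to describe
solutions already known to stay near $\pm\vec Q$. We do not revisit the other
results of \cite{LWZ}, such as the examples of all nine two-sided behaviors.
\end{Remark}

\subsection{Outline of the proofs}
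We follow a solution through the single number
\[
n(t)=\|u(t)\|_{L^{p+2}}^{p+2}\big/\|Q\|_{L^{p+2}}^{p+2}.
\]
(For the Schr\"odinger equation, thresholds are expressed through this norm in
\cite{DR}.) In our energy range, $n$ is close to $1$ only near $\pm\vec Q$.

\medskip\noindent\textit{The one-pass argument.}
Expanding a square gives the inequality
\[
\|v\|_{L^2}^2+\|\mathcal E(u)\|_{H^{-1}}^2
\le2\bigl(E(\vec u)-E(\vec Q)\bigr)+2E(\vec Q)(n-1)^2
\]
on all of $X^1$. It replaces the spectral analysis at $\vec Q$, and it controls the
error in the concavity argument for $n>1$. For $n<1$ we show, by a truncation, that the
localized virial functional is monotone at each time, whatever the solution does at
spatial infinity. In both cases the virial derivative dominates $|n-1|$ near
$\pm\vec Q$, and $|n-1|$ in turn dominates $|\partial_tn|$. An excursion of $n$ away
from $1$ therefore has a fixed cost, and this forbids a return.

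\medskip\noindent\textit{Scattering.}
Let $z$ be the complex unknown which diagonalizes \eqref{sys}. As in \cite{LWZ}, we
bound the time integral of $\DD(z)=\|\partial_x|z|^2\|_{L^2}^2$ by absorbing a nonlinear
error with an explicit constant. Two observations allow us to do this for the even
solution itself, at full energy. First, the virial inequality shows that
$|z(t,0)|^6$ is integrable in time. Up to such errors, the solution splits into two
halves, and this improves the relevant constant by a factor of four. Second, we
distribute the two derivatives in the error as $\frac32+\frac12$. The nonlinearity is
then needed only in $L^2$, which removes the fractional chain rule and the normalization
used in \cite{LWZ}. Replacing concentration--compactness by a virial estimate is in the
spirit of Dodson and Murphy \cite{DM}.

\medskip\noindent\textit{Ideas taken from earlier work.}
We owe to \cite{LWZ} the use of $\DD$ with explicit constants, the convexity bound on the
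phase, the method of Lemma~\ref{density}, and the regularized antiderivative for $n>1$,
including the subtraction of $v(t_1)$ in Section~\ref{sec:op}. Identity \eqref{bil} is
the Boussinesq version of an identity of Ozawa and Tsutsumi \cite{OT}; nonlinear
bounds on $\DD$ for Schr\"odinger equations appear in \cite{PV}. The weighted momentum
is the functional of \cite{MPP}, and the concavity argument is Levine's \cite{Le}.
Expanding a square to link a Sobolev inequality with its dual is a known device; see
\cite{DJ}.

\subsubsection*{Notation}
\begin{itemize}
\itemsep0em
\item Throughout, $p\ge35/6$. Constants denoted by $C$ or implicit in $\lesssim$ depend
at most on $p$. An \emph{absolute} constant is independent of $p$ as well.
\item $\|\cdot\|_q$ is the norm of $L^q(\R)$, and $\langle\cdot,\cdot\rangle$ is the real
$L^2$ pairing or its extension by duality. The Fourier transform $\hat g$ is unitary.
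\item $D$, $\Lambda$, $K$, $\omega$ denote the symbols $|\xi|$, $\sqrt{1+\xi^2}$,
$|\xi|/\Lambda(\xi)$, $|\xi|\Lambda(\xi)$ and their Fourier multipliers. The Hilbert
transform $\mathcal H$ has symbol $-i\operatorname{sgn}\xi$, and $S_0(t)=\exp(-it\omega)$.
\item $E_Q=E(\vec Q)$, $N_Q=\|Q\|_{p+2}^{p+2}$, and
$d_0(\vec u)=\min_\pm\|\vec u\mp\vec Q\|_{X^1}$.
\item $e=E(\vec u)/E_Q$ and $n=\|u\|_{p+2}^{p+2}/N_Q$.
\end{itemize}
Differential identities are computed for $H^4\times H^3$ solutions. They extend to $X^1$
by persistence of regularity and continuous dependence.

\section{Preliminaries}
\subsection{The local center-stable manifold}
Let $\mathcal M\subset\Xeo$ be the Lipschitz graph through $\vec Q$ constructed in
\cite[Theorem~2]{Ma}. We need only the following property. (The exponent called $p$ in
\cite{Ma} is our $p+1$.)

\begin{thm}[{Maul\'en \cite[Theorems 1 and 2]{Ma}}]\label{maulen}
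There is $\delta_0>0$ such that, if a forward-global even--odd solution satisfies
$\sup_{t\ge0}\|\vec u(t)-\vec Q\|_{X^1}\le\delta_0$, then $\vec u(t)\in\mathcal M$ for
all $t\ge0$, and $u(t)\to Q$ in $L^2(I)\cap L^\infty(I)$ as $t\to\infty$ for each
compact interval $I$.
\end{thm}

\subsection{Bilinear and Strichartz estimates}
The map $\vec u\mapsto z=u-i\Lambda^{-1}\mathcal Hv$ is a real-linear isometry of $X^1$
onto $H^1(\R;\mathbb C)$, and it sends $\Xeo$ to the even functions. Since
$\mathcal H\partial_x=D$ and $D\mathcal H=-\partial_x$, it turns $\U(t)$ into $S_0(t)$
and \eqref{sys} into
\begin{equation}\label{diag}
\partial_tz=-i\omega z+iKf(u),\qquad u=\operatorname{Re}z .
\end{equation}
Note that $\|KF\|_{H^1}=\|\partial_xF\|_2$.

\begin{lem}[Bilinear identity]\label{bilinear}
For distinct nonzero $\xi,\eta$ let
$\Delta(\xi,\eta)=(\omega'(\xi)-\omega'(\eta))/(\xi-\eta)$. Then
\begin{equation}\label{Delta}
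\Delta(\xi,\eta)\ge\tfrac32\max\{K(\xi),K(\xi-\eta)\},\qquad\text{and}\qquad
\Delta(\xi,\eta)\ge2\ \text{ if }\xi\eta<0 .
\end{equation}
For $\phi,\chi\in L^2$ and $\sigma\ge0$ we have, as an identity in $[0,\infty]$,
\begin{equation}\label{bil}
\bigl\|D^{\sigma+1/2}\bigl(S_0(s)\phi\,\overline{S_0(s)\chi}\bigr)\bigr\|_{L^2_{s,x}}^2
=\iint\frac{|\xi-\eta|^{2\sigma}}{\Delta(\xi,\eta)}
|\hat\phi(\xi)|^2|\hat\chi(\eta)|^2\,d\xi\,d\eta .
\end{equation}
\end{lem}
\begin{proof}
The function $\omega'$ is odd, and on $(0,\infty)$ it satisfies
\[
\omega'(\xi)=\frac{1+2\xi^2}{\Lambda(\xi)}\ge2\xi,\qquad \omega'(0+)=1,\qquad
\omega'''(\xi)=3\Lambda(\xi)^{-5}>0 .
\]
The first bound gives \eqref{Delta} for $\xi\eta<0$, because $K\le1$. For
$\xi>\eta>0$, the convexity of $\omega'$ and $\Lambda(\xi)\le1+\xi^2/2$ give
\[
\Delta(\xi,\eta)\ge\frac{\omega'(\xi)-1}{\xi}
=\frac{1+2\xi^2-\Lambda(\xi)}{\xi\Lambda(\xi)}\ge\frac32K(\xi).
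\]
By symmetry $\Delta\ge\frac32K(\max\{|\xi|,|\eta|\})$ whenever $\xi\eta>0$. As $K$
increases on $(0,\infty)$, this proves \eqref{Delta}.

At the spatial frequency $q\ne0$, the Fourier transform of the product in \eqref{bil} is
\[
(2\pi)^{-1/2}\int\exp\bigl(-is[\omega(\eta+q)-\omega(\eta)]\bigr)\,
\hat\phi(\eta+q)\overline{\hat\chi(\eta)}\,d\eta .
\]
The bracket is strictly monotone in $\eta$, with derivative $q\Delta(\eta+q,\eta)$. Take
it as the new variable and apply Plancherel's theorem in $s$. Multiplying by
$|q|^{2\sigma+1}$ and integrating in $q$ gives \eqref{bil}.
\end{proof}

The quantity $\DD(z)=\|\partial_x|z|^2\|_2^2$ is a continuous quartic form on $H^1$.
For $z,F\in H^1$, we measure the effect of a source $iKF$ on it by
\begin{equation}\label{Rdef}
\begin{aligned}
\RR(z,F)&=\frac12\int_\R\bigl|d\DD(S_0(s)z)[iS_0(s)KF]\bigr|\,ds\\
&=2\int_\R\Bigl|\Bigl\langle\partial_x|S_0(s)z|^2,\ \partial_x\operatorname{Re}
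\bigl(iS_0(s)KF\,\overline{S_0(s)z}\bigr)\Bigr\rangle\Bigr|\,ds .
\end{aligned}
\end{equation}

\begin{lem}[Free estimates]\label{free}
With absolute constants,
\begin{equation}\label{rough}
\begin{gathered}
\int_\R\DD(S_0(s)z)\,ds\lesssim\|z\|_{H^1}^4,\qquad
\RR(z,F)\lesssim\|z\|_{H^1}^3\|\partial_xF\|_2,\\
\|\partial_xS_0(s)z\|_{L^6_{s,x}}\lesssim\|z\|_{H^1}.
\end{gathered}
\end{equation}
If $z$ is even, $m=\|z\|_2^2$ and $a=\|\partial_xz\|_2^2$, then
\begin{equation}\label{fine}
\RR(z,F)^2\le\frac7{36}\,m^2(m+16a)\,\|F\|_2^2 .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Delta}, $|\xi-\eta|/\Delta\le\frac23\Lambda(\xi-\eta)\lesssim
\Lambda(\xi)\Lambda(\eta)$. The first two bounds thus follow from \eqref{bil} with
$\sigma=\frac12$ and Cauchy--Schwarz. For the third, let $\rho=|\partial_xS_0(s)z|^2$.
Since $\xi^2/\Delta\le\Lambda(\xi)^2$, the case $\sigma=0$ gives
$\|D^{1/2}\rho\|_{L^2_{s,x}}\le\|z\|_{H^1}^2$. Now integrate in $s$ the inequality
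$\|\rho\|_3^3\lesssim\|\rho\|_1\|D^{1/2}\rho\|_2^2$. (To obtain it, split $\rho$ at
frequency $R$. The Bernstein and Sobolev inequalities give
$\|\rho\|_3\lesssim R^{2/3}\|\rho\|_1+R^{-1/3}\|D^{1/2}\rho\|_2$ for every $R>0$.)

For \eqref{fine}, move half a derivative to the first factor in \eqref{Rdef}:
\begin{equation}\label{asym}
\RR(z,F)\le2\,\bigl\|D^{3/2}|S_0(s)z|^2\bigr\|_{L^2_{s,x}}\,
\bigl\|D^{1/2}\bigl(S_0(s)KF\,\overline{S_0(s)z}\bigr)\bigr\|_{L^2_{s,x}} .
\end{equation}
Both norms are given by \eqref{bil} with $\chi=z$. Since $\hat z$ is even, we may average
the kernels over $\pm\eta$, and exactly one of $\pm\eta$ has the sign of $\xi$. Put
$q_\pm=\bigl||\xi|\pm|\eta|\bigr|$. By \eqref{Delta} and
$q\Lambda(q)\le q^2+\frac14\Lambda(q)^2$,
\begin{align*}
\frac12\sum_\pm\frac{|\xi\mp\eta|^2}{\Delta(\xi,\pm\eta)}
&\le\frac{q_-\Lambda(q_-)}3+\frac{q_+^2}4
\le\frac{1+5q_-^2+3q_+^2}{12}\le\frac{1+8\xi^2+8\eta^2}{12},\\
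\frac12\sum_\pm\frac{K(\xi)^2}{\Delta(\xi,\pm\eta)}&\le\frac13+\frac14=\frac7{12}.
\end{align*}
The squares of the two norms in \eqref{asym} are therefore at most
$\frac1{12}m(m+16a)$ and $\frac7{12}m\|F\|_2^2$.
\end{proof}

\subsection{Variational structure}
The relations $\langle\mathcal E(Q),Q\rangle=0$ and $(Q')^2=Q^2-\frac2{p+2}Q^{p+2}$ give
\[
\|Q'\|_2^2=E_Q,\qquad \|Q\|_2^2=\frac{p+4}pE_Q,\qquad
\|Q\|_{H^1}^2=N_Q=\frac{2(p+2)}pE_Q .
\]
The definition of the energy then reads
\begin{equation}\label{norm}
\|\vec u\|_{X^1}^2=2E_Q\Bigl(e+\frac2pn\Bigr),\qquad\text{or}\qquad
K_1(\vec u)=2E_Q(e-n).
\end{equation}
The sharp Gagliardo--Nirenberg inequality \cite{Nagy,We} states that, for $u\in H^1$,
\begin{equation}\label{GN}
n\le\alpha^{p/4}\beta^{(p+4)/4},\qquad\text{where }\
\alpha=\frac{\|\partial_xu\|_2^2}{\|Q'\|_2^2},\quad\beta=\frac{\|u\|_2^2}{\|Q\|_2^2}.
\end{equation}
Consider the two convex combinations
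\[
\frac{p\alpha+(p+4)\beta}{2(p+2)}=\frac{\|u\|_{H^1}^2}{N_Q},\qquad
h(u):=\frac{(p-4)\alpha+(p+4)\beta}{2p}
=\frac1{2E_Q}\int\Bigl(\frac{p-4}p(\partial_xu)^2+u^2\Bigr).
\]
Each dominates the corresponding geometric mean, so \eqref{GN} implies
\begin{gather}
\|u\|_{p+2}^{p+2}\le N_Q^{-p/2}\|u\|_{H^1}^{p+2},\label{Sob}\\
n\le\alpha\,h(u)^{p/2},\qquad\text{that is,}\qquad
\frac p{2(p+2)}\|u\|_{p+2}^{p+2}\le h(u)^{p/2}\|\partial_xu\|_2^2 .\label{GNh}
\end{gather}

\begin{lem}\label{var}
Every $\vec u\in X^1$ satisfies
\begin{equation}\label{grad}
\|v\|_2^2+\|\mathcal E(u)\|_{H^{-1}}^2\le2E_Q\bigl[e-1+(n-1)^2\bigr].
\end{equation}
If moreover $n\le1$ and $e\le1+\eps^4$ with $0<\eps\le1$, then $h(u)\le1+2\eps^2$.
\end{lem}
\begin{proof}
The dual form of \eqref{Sob} and the concavity of $n\mapsto n^{p/(p+2)}$ give
\[
\|f(u)\|_{H^{-1}}^2\le N_Q\,n\cdot n^{p/(p+2)}\le N_Q\,n\,\frac{pn+2}{p+2}
=2E_Q\Bigl(n^2+\frac2pn\Bigr).
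\]
The left side of \eqref{grad} equals $\|\vec u\|_{X^1}^2-2N_Qn+\|f(u)\|_{H^{-1}}^2$. By
\eqref{norm} it is at most $2E_Q(e-2n+n^2)$, as claimed.

For the second assertion we may assume $h=h(u)>1$. By \eqref{GNh}, $n\le1$ and
Bernoulli's inequality,
\[
e\ge h+\frac2p(\alpha-n)\ge h-\frac2p\bigl(1-h^{-p/2}\bigr)\ge h-1+\frac1h .
\]
Thus $(h-1)^2\le\eps^4h$, which implies $h-1\le2\eps^2$.
\end{proof}

\begin{lem}[Proximity to the standing waves]\label{near}
For every $\delta>0$ there is $\kappa>0$ such that $d_0(\vec u)<\delta$ for all
$\vec u\in\Xeo$ with $e\le1+\kappa$ and $|n-1|\le\kappa$.
\end{lem}
\begin{proof}
Let $\vec u_j\in\Xeo$ satisfy $n_j\to1$ and $\limsup e_j\le1$. It suffices to show that
$d_0(\vec u_j)\to0$ along a subsequence. By \eqref{grad} and \eqref{norm} we have
$e_j\to1$, $v_j\to0$ in $L^2$, $\mathcal E(u_j)\to0$ in $H^{-1}$, and
$\|u_j\|_{H^1}^2\to N_Q$. Since $N_Qn_j\le\|u_j\|_\infty^p\|u_j\|_2^2$, for large $j$
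there are points $x_j$ with $|u_j(x_j)|\ge\frac12$. A subsequence of $u_j(\cdot+x_j)$
converges, weakly in $H^1$ and locally uniformly, to a nonzero solution of
$\mathcal E(U)=0$. This limit is a translate of $\varsigma Q$ with $\varsigma=\pm1$.
The norms converge, so $\|u_j-\varsigma Q(\cdot-y_j)\|_{H^1}\to0$ for some $y_j$. As
$u_j$ is even, $\|Q(\cdot-y_j)-Q(\cdot+y_j)\|_{H^1}\to0$, and hence $y_j\to0$.
\end{proof}

\section{Dynamics away from the standing waves}\label{sec:away}
In this section $\vec u$ is an even--odd solution with
\begin{equation}\label{H}
e\le1+\eps^4,\qquad 0<\eps\le\eps_0,
\end{equation}
where $\eps_0=\eps_0(p)\le\frac1{10}$ is sufficiently small. By \eqref{grad} and
\eqref{norm},
\begin{alignat}{2}
\max\bigl\{\|v\|_2,\|\mathcal E(u)\|_{H^{-1}}\bigr\}&\le2\sqrt{E_Q}\,|n-1|
&\qquad&\text{if }|n-1|\ge\eps,\label{cone}\\
\|\vec u\|_{X^1}^2&\le N_Q&&\text{if }n\le1-\eps.\label{bdd}
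\end{alignat}

\subsection{Two virial inequalities}
For $L\ge1$ let $\psi(x)=(1+x^2/L^2)^{-3/4}$ and $\varphi(x)=\int_0^x\psi$. Then
\[
|\psi'|+|\psi''|\lesssim L^{-1}\psi,\qquad|\varphi(x)|\le\min\{|x|,CL\}.
\]
Define the weighted momentum and the local energy by
\[
\mathcal I=\int\varphi\,uv\,dx,\qquad
\WW=\int\psi\,\bigl((\partial_xu)^2+u^2+v^2\bigr)\,dx .
\]

\begin{lem}[Virial inequality for $n<1$]\label{virpos}
There is $C_1=C_1(p)\ge1$ such that, with $L=C_1/\eps$,
\[
-\partial_t\mathcal I\ge\tfrac18(1-n)\WW\qquad\text{whenever }n\le1-\eps .
\]
\end{lem}
\begin{proof}
The local conservation law for the momentum is
\[
\partial_t(uv)=\partial_x\Bigl[\tfrac32(\partial_xu)^2+\tfrac12u^2+\tfrac12v^2
-\tfrac{p+1}{p+2}|u|^{p+2}-\tfrac12\partial_x^2(u^2)\Bigr].
\]
We integrate it against $\varphi$ and group the terms as follows:
\begin{equation}\label{vir}
-\partial_t\mathcal I=\int\psi\Bigl((\partial_xu)^2-\frac p{2(p+2)}|u|^{p+2}\Bigr)
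+\frac12\Bigl(\WW-\int\psi|u|^{p+2}\Bigr)-\frac12\int\psi''u^2 .
\end{equation}

For the first term, let $\lambda=\sqrt{p/(p-4)}$ and $r>0$. Define $u_r=u$ on $[-r,r]$ and
$u_r(x)=u(r)\exp(-\lambda(|x|-r))$ elsewhere. We have
\[
\int_r^\infty\bigl((\partial_xu)^2+\lambda^2u^2\bigr)
\ge-2\lambda\int_r^\infty u\,\partial_xu=\lambda u(r)^2,
\]
with equality for $u_r$. Hence $h(u_r)\le h(u)\le1+2\eps^2$ by Lemma~\ref{var}. Applying
\eqref{GNh} to $u_r$, we find
\[
\frac p{2(p+2)}\int_{-r}^r|u|^{p+2}
\le(1+C\eps^2)\Bigl(\int_{-r}^r(\partial_xu)^2+\lambda u(r)^2\Bigr).
\]
Multiply by $-\psi'(r)\ge0$ and integrate over $r>0$. This shows that the first term of
\eqref{vir} is at least $-C(\eps^2+L^{-1})\WW$.

For the second term, H\"older's inequality and \eqref{Sob} give
\[
\int\psi|u|^{p+2}\le\|u\|_{p+2}^p\|\psi^{1/2}u\|_{p+2}^2
\le n^{p/(p+2)}\|\psi^{1/2}u\|_{H^1}^2\le\Bigl(\frac{1+n}2+\frac CL\Bigr)\WW .
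\]
The third term is $O(L^{-1}\WW)$. Altogether
$-\partial_t\mathcal I\ge\bigl(\frac14(1-n)-C\eps^2-CL^{-1}\bigr)\WW$. Since
$1-n\ge\eps$, it remains to take $C_1$ large and $\eps_0$ small.
\end{proof}

The second inequality involves an approximate antiderivative of $u$. Given a time
$t_0$, choose $w_0\in H^2$ with
\begin{equation}\label{w}
\|u(t_0)-\partial_xw_0\|_{H^1}\le\tfrac14\sqrt{E_Q},\qquad\text{and set}\qquad
w(t)=w_0+\int_{t_0}^tv(s)\,ds .
\end{equation}
Such a choice is possible because $\partial_xH^2$ is dense in $H^1$.

\begin{lem}[Virial inequality for $n>1$]\label{virneg}
For any $w$ as in \eqref{w},
\[
\partial_t\langle w,v\rangle\ge2\|v\|_2^2+\tfrac12E_Q(n-1)
\qquad\text{whenever }n\ge1+\eps .
\]
\end{lem}
\begin{proof}
We have $\partial_xw=u-g$ with $g=u(t_0)-\partial_xw_0$. By \eqref{sys} and \eqref{norm},
\[
\partial_t\langle w,v\rangle=\|v\|_2^2-\langle u-g,\mathcal E(u)\rangle
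=2\|v\|_2^2+2E_Q(n-e)+\langle g,\mathcal E(u)\rangle .
\]
Here $2(n-e)\ge n-1$ by \eqref{H}, and
$|\langle g,\mathcal E(u)\rangle|\le\frac12E_Q(n-1)$ by \eqref{cone}.
\end{proof}

\subsection{Scattering}
By Lemma~\ref{margins} there is an absolute constant $\varrho_0\in(0,\frac16)$ such that
\begin{equation}\label{marg}
N_Q<4,\qquad 2E_Q\Bigl(1+\frac2p\,2^{-p/2}\Bigr)<2.89
\qquad\text{for all }p>6-\varrho_0 .
\end{equation}
The next estimate concerns a fixed time. In it, $z(0)$ is the value of $z$ at $x=0$.

\begin{lem}[Absorption]\label{absorb}
There are absolute constants $\theta\in(0,1)$ and $C_0$ such that, if $p>6-\varrho_0$ and
$n\le1-\eps$, then
\[
\RR(z,f(u))\le\theta\,\DD(z)+C_0(6-p)_++C|z(0)|^6 .
\]
\end{lem}
\begin{proof}
The left side is bounded, by \eqref{rough} and \eqref{bdd}. We may therefore assume that
$|z(0)|$ is as small as we wish, depending on $p$. Let $m,a$ be as in Lemma~\ref{free},
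and set
\[
G(x)=\bigl(|z(x)|-|z(0)|\bigr)_+\mathbf 1_{x>0}\in H^1(\R).
\]
Since $z$ is even,
\begin{equation}\label{half}
\|G\|_{H^1}^2\le\tfrac12\|z\|_{H^1}^2\le\tfrac12N_Q,\qquad
\|G\|_2^2\le\tfrac12m,\qquad\|\partial_x(G^2)\|_2^2\le\tfrac12\DD(z).
\end{equation}
Also $|z(x)|=G(|x|)+\min\{|z(x)|,|z(0)|\}$, so that
\begin{equation}\label{Lq}
\|u\|_q\le\|z\|_q\le2^{1/q}\|G\|_q+m^{1/q}|z(0)|^{1-2/q},\qquad2<q\le\infty .
\end{equation}

\medskip\noindent\textit{Step 1: the size of the solution.}
We have $\|G\|_\infty^2\le\frac12\|G\|_{H^1}^2\le N_Q/4<1$, and
$2\|G\|_{p+2}^{p+2}\le2^{-p/2}N_Q$ by \eqref{Sob}. Thus \eqref{Lq} gives
$n\le2^{-p/2}+o(1)$ as $z(0)\to0$. For small $|z(0)|$ we conclude from \eqref{Lq},
\eqref{norm}, \eqref{H} and \eqref{marg} that
\[
\|u\|_\infty\le1,\qquad m+a=\|\vec u\|_{X^1}^2\le2.9 .
\]
For $0\le s\le1$ one has $s^{p+1}\le s^7+(6-p)_+s$. Indeed, if $p<6$, then
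$1-s^{6-p}\le(6-p)\log(1/s)$. Using \eqref{Lq} with $q=14$, we obtain for any
$\gamma>0$
\begin{equation}\label{fL2}
\|f(u)\|_2\le\|z\|_{14}^7+2(6-p)_+
\le(1+\gamma)\sqrt2\,\|G\|_{14}^7+C_\gamma|z(0)|^6+2(6-p)_+ .
\end{equation}

\medskip\noindent\textit{Step 2: the constant.}
Lemma~\ref{density}, applied to $G^2$, and \eqref{half} give
\[
2\|G\|_{14}^{14}\le\frac2{12}\Bigl(\frac m2\Bigr)^3\Bigl(\frac{\DD(z)}2\Bigr)^2
=\frac{m^3\DD(z)^2}{192}.
\]
By the inequality of arithmetic and geometric means,
$(3m)^5(m+16a)\le\bigl(\frac83(m+a)\bigr)^6$. Since $8^6/3^{11}<\frac32$ and
$2.9^6<600$, it follows that $m^5(m+16a)\le900$. Therefore
\[
\frac7{36}m^2(m+16a)\cdot2\|G\|_{14}^{14}
\le\frac{7\cdot900}{36\cdot192}\DD(z)^2=\frac{175}{192}\DD(z)^2 .
\]
Insert \eqref{fL2} in \eqref{fine}, with $\gamma$ so small that
$\theta=(1+\gamma)\sqrt{175/192}<1$.
\end{proof}

\begin{pro}[Scattering]\label{scatter}
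There is an absolute constant $\varrho\in(0,\varrho_0]$ such that the following holds for
$p>6-\varrho$. If an even--odd solution on $[0,\infty)$ satisfies \eqref{H} and
$n(t)\le1-\eps$ for all $t\ge0$, then it scatters forward to some $\vec u_+\in\Xeo$.
\end{pro}
\begin{proof}
By \eqref{bdd} and \eqref{marg}, $\|z(t)\|_{H^1}\le2$ for all $t\ge0$.

\medskip\noindent\textit{Step 1: decay at the origin.}
Since $\mathcal I$ is bounded, Lemma~\ref{virpos} gives $\int_0^\infty\WW\,dt<\infty$.
Write $\langle x\rangle=\sqrt{1+x^2}$ and note that $\psi\ge\langle x\rangle^{-3/2}$. By
Sobolev embedding on $[-1,1]$, $|u(t,0)|^6\lesssim|u(t,0)|^2\lesssim\WW$. The symbol of
$\Lambda^{-1}\mathcal H$ is square integrable and of bounded variation. Its kernel $k$
therefore lies in $L^2$ and is $O(|x|^{-1})$, so $\int\langle x\rangle^{1/2}k^2<\infty$.
By Cauchy--Schwarz and H\"older,
\[
|\operatorname{Im}z(t,0)|^6\lesssim\Bigl(\int\langle x\rangle^{-1/2}v^2\Bigr)^3
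\le\|v\|_2^4\int\langle x\rangle^{-3/2}v^2\lesssim\WW .
\]
Consequently
\begin{equation}\label{origin}
B:=\int_0^\infty|z(t,0)|^6\,dt<\infty .
\end{equation}

\medskip\noindent\textit{Step 2: from free waves to the solution.}
Fix $T>0$ and put
\[
Y=\int_0^T\DD(z(t))\,dt<\infty,\qquad Z=\int_0^T\|\partial_xz(t)\|_6^6\,dt .
\]
We claim that, with absolute constants,
\begin{equation}\label{YZ}
Y\le C+\int_0^T\RR\bigl(z(t),f(u(t))\bigr)\,dt,\qquad
Z\le C+C\int_0^T\|\partial_xf(u(t))\|_2\,dt .
\end{equation}
By \eqref{diag}, $\zeta(t)=S_0(-t)z(t)$ is $C^1$ with values in $H^1$, and
$\partial_t\zeta=iS_0(-t)Kf(u)$. Every absolutely continuous real function $\Phi$ on
$[0,T]$ satisfies
\begin{equation}\label{elem}
2\Phi(s)\le\Phi(0)+\Phi(T)+\int_0^T|\Phi'(t)|\,dt,\qquad0\le s\le T .
\end{equation}
For each $s$ apply this to $\Phi_s(t)=\DD(S_0(s)\zeta(t))$, for which
$\Phi_s(s)=\DD(z(s))$, and integrate over $s\in[0,T]$. The two endpoint terms are bounded
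by \eqref{rough}, and $\int_\R|\Phi_s'(t)|\,ds=2\RR(z(t),f(u(t)))$ by \eqref{Rdef}. This
proves the bound for $Y$.

For $Z$ take $\Phi_s(t)=\|\partial_xS_0(s)\zeta(t)\|_6^6$. By the $L^6$ bound in
\eqref{rough} and Minkowski's inequality, $t\mapsto\partial_xS_0(s)\zeta(t)$ is absolutely
continuous in $L^6$ for almost every $s$. Moreover,
\[
\int_\R|\Phi_s'(t)|\,ds
\le6\|\partial_xS_0(s)\zeta(t)\|_{L^6_{s,x}}^5
\|\partial_xS_0(s)\partial_t\zeta(t)\|_{L^6_{s,x}}
\lesssim\|\partial_xf(u(t))\|_2 .
\]
Thus \eqref{elem} also proves the bound for $Z$. In particular $Z<\infty$.

\medskip\noindent\textit{Step 3: reduction to a bound on $Y$.}
Lemma~\ref{density}, applied to $|z|^2$, gives $\|u\|_\infty^6\le3\DD(z)$. Since
$p-\frac23\ge5+\frac16$ and $\|u\|_\infty\le2$,
\[
\|\partial_xf(u)\|_2\le(p+1)\|u\|_\infty^{p-2/3}\|u\|_2^{2/3}\|\partial_xu\|_6
\le C\|u\|_\infty^{1/6}\,\DD(z)^{5/6}\|\partial_xz\|_6 .
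\]
Hence \eqref{YZ} gives $Z\le C+CY^{5/6}Z^{1/6}$, and so $Z\le C(1+Y)$. For
$0<\tau\le2$ let $J_\tau=\{t\in[0,T]:\|u(t)\|_\infty\le\tau\}$. The same inequalities show
that
\begin{equation}\label{source}
\int_{J_\tau}\|\partial_xf(u(t))\|_2\,dt\le C\tau^{1/6}(1+Y),
\end{equation}
and this constant is uniform for $35/6\le p\le6$. Suppose that $Y$ is bounded
independently of $T$. As $J_2=[0,T]$, we then have
$\partial_t\zeta\in L^1([0,\infty);H^1)$. Thus $\zeta(t)$ converges in $H^1$ to an even
function, which is the assertion.

\medskip\noindent\textit{Step 4: the bound on $Y$.}
If $p\ge6$, then \eqref{YZ}, Lemma~\ref{absorb} and \eqref{origin} give
$Y\le C(1+B)+\theta Y$, and we are done. Let $6-\varrho_0<p<6$. On $J_\tau$ we estimate
$\RR$ by \eqref{rough} and \eqref{source}. The rest of $[0,T]$ has measure at most
$3\tau^{-6}Y$, and there we use Lemma~\ref{absorb}. The result is
\[
Y\le C(1+B)+\bigl(\theta+C_2\tau^{1/6}+3C_0(6-p)\tau^{-6}\bigr)Y,
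\]
with $C_2$ absolute. Fix $\tau$ so that $\theta+C_2\tau^{1/6}<1$. Then fix $\varrho$ so
that the coefficient of $Y$ is less than one for $6-p<\varrho$.
\end{proof}

\subsection{Blow-up and proof of Theorem~\ref{sub}}
\begin{pro}[Blow-up]\label{blow}
No solution on $[0,\infty)$ satisfies both \eqref{H} and $n(t)\ge1+\eps$ for all $t\ge0$.
\end{pro}
\begin{proof}
Suppose otherwise. Take $w$ as in \eqref{w} with $t_0=0$, and let $H=\|w\|_2^2$. Then
$H'=2\langle w,v\rangle$, and Lemma~\ref{virneg} gives
\[
H''\ge4\|v\|_2^2+E_Q(n-1)\ge E_Q\eps .
\]
So $H$ and $H'$ are eventually positive. By \eqref{norm},
$\|v\|_2^2\lesssim n\lesssim\eps^{-1}(n-1)$. Hence $H''\ge4(1+\nu)\|v\|_2^2$ for some
$\nu>0$, and $HH''\ge(1+\nu)(H')^2$ by Cauchy--Schwarz. For large $t$ the function
$H^{-\nu}$ is thus positive, concave and strictly decreasing. This is impossible on a
half-line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
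Since $e<1$, \eqref{grad} gives $|n(t)-1|\ge\eps:=\min\{\eps_0,\sqrt{1-e}\}$ on the whole
lifespan. So $n-1$ has a fixed sign. If $n>1$, then $K_1<0$ by \eqref{norm}, and
$T^+_{\max}<\infty$ by Proposition~\ref{blow}. If $n<1$, then \eqref{Sob} and
$\vec u\ne0$ give $K_1\ge\|v\|_2^2+N_Q(n^{2/(p+2)}-n)>0$. In this case the solution is
global by \eqref{bdd}, and it scatters by Proposition~\ref{scatter}. For negative times
consider the solution $\mathcal T\vec u(-t)$.
\end{proof}

\section{Local dynamics near the standing wave}\label{sec:op}
We now show that $n$ cannot move a fixed distance away from $1$ and come back.

\begin{pro}[One-pass]\label{onepass}
For every $\kappa>0$ there is $0<\eps<\min\{\kappa,\eps_0\}$ with the following property.
No even--odd solution with $e\le1+\eps^4$ admits times $s_0<s<s_1$ such that
\[
|n(s_0)-1|\le\eps,\qquad|n(s)-1|\ge\kappa,\qquad|n(s_1)-1|\le\eps .
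\]
\end{pro}
\begin{proof}
Decreasing $\kappa$ only strengthens the claim. By Lemma~\ref{near} we may thus assume
that $\kappa<1$ and that, uniformly in $L\ge1$,
\begin{equation}\label{Wlow}
\WW\gtrsim\|u\|_{L^2(-1,1)}^2\gtrsim1\qquad\text{if }e\le1+\kappa\text{ and }|n-1|\le\kappa .
\end{equation}
Suppose that such times exist, with $\eps\le\kappa/2$. Let $(t_0,t_1)$ be the component of
$\{t:|n(t)-1|>\eps\}$ that contains $s$. Then $|n(t_j)-1|=\eps$ for $j=0,1$. By
\eqref{cone} and Lemma~\ref{near},
\begin{equation}\label{ends}
\|v(t_j)\|_2\le2\sqrt{E_Q}\,\eps,\qquad d_0(\vec u(t_j))=o(1),
\end{equation}
where $o(1)$ tends to zero with $\eps$, uniformly over the solutions considered.

Let $t_*$ be the first time after $t_0$ at which $|n-1|=\kappa$. On $[t_0,t_*]$ we have
$\|\vec u\|_{X^1}\lesssim1$ by \eqref{norm}. There, by \eqref{cone},
\[
|\partial_tn|=\frac{p+2}{N_Q}\,\bigl|\langle\partial_xf(u),v\rangle\bigr|
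\lesssim\|v\|_2\lesssim|n-1| .
\]
Since $n$ changes by at least $\kappa/2$ on this interval,
\begin{equation}\label{cost}
\int_{t_0}^{t_*}|n(t)-1|\,dt\gtrsim\kappa .
\end{equation}

\medskip\noindent\textbf{Case 1.} Suppose $n>1$ on $[t_0,t_1]$.
Fix, independently of $\eps$, a function $w_Q\in H^2$ with
$\|Q-\partial_xw_Q\|_{H^1}\le\frac18\sqrt{E_Q}$. By \eqref{ends}, for small $\eps$ one of
the choices $w_0=\pm w_Q$ satisfies \eqref{w}. Lemma~\ref{virneg} gives, on $[t_0,t_1]$,
\begin{align*}
\partial_t\langle w,v-v(t_1)\rangle
&\ge2\|v\|_2^2-\langle v,v(t_1)\rangle+\tfrac12E_Q(n-1)\\
&\ge\tfrac12E_Q(n-1)-\tfrac18\|v(t_1)\|_2^2\ge\tfrac14E_Q(n-1).
\end{align*}
The pairing on the left vanishes at $t_1$. Integrating and using \eqref{cost}, we get
\[
\kappa\lesssim\bigl|\langle w_Q,v(t_0)-v(t_1)\rangle\bigr|\lesssim\eps .
\]

\medskip\noindent\textbf{Case 2.} Suppose $n<1$ on $[t_0,t_1]$.
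Let $L=C_1/\eps$. By Lemma~\ref{virpos}, $\mathcal I$ is nonincreasing on $[t_0,t_1]$.
The same lemma, with \eqref{Wlow} and \eqref{cost}, gives
\[
\kappa\lesssim\mathcal I(t_0)-\mathcal I(t_*)\le\mathcal I(t_0)-\mathcal I(t_1).
\]
On the other hand, $|\varphi|\le\min\{|x|,CL\}$ and \eqref{ends} imply
\[
|\mathcal I(t_j)|\le\bigl(\|xQ\|_2+CL\,d_0(\vec u(t_j))\bigr)\|v(t_j)\|_2
\lesssim\eps+d_0(\vec u(t_j))=o(1).
\]

In both cases we reach a contradiction once $\eps$ is small in terms of $\kappa$ and $p$.
\end{proof}

\section{Dynamics in the ground-state energy region}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $\varrho$ from Proposition~\ref{scatter}, and let $p>6-\varrho$. Fix any
$0<\delta<\min\{\delta_0,\|Q\|_2\}$. Take $\kappa$ from Lemma~\ref{near}, then $\eps$ from
Proposition~\ref{onepass}, and put $\eps_E^2=E_Q\eps^4$. The energy hypothesis implies
\eqref{H}.

If $T^+_{\max}<\infty$, alternative (2) holds by the local theory. Assume that
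$T^+_{\max}=\infty$.

Suppose first that $|n(t)-1|\le\kappa$ on some half-line $[t_0,\infty)$. Then
$d_0(\vec u(t))<\delta$ there. The $\delta$-balls about $\pm\vec Q$ are disjoint, so the
solution remains in one of them, say the one about $\varsigma\vec Q$.
Theorem~\ref{maulen}, applied to the solution $\varsigma\vec u(t_0+\cdot)$, gives
alternative (3).

Otherwise $|n(t)-1|>\kappa$ at arbitrarily late times. By Proposition~\ref{onepass} we
then have $|n(t)-1|>\eps$ for all large $t$, and so $n-1$ eventually has a fixed sign.
Proposition~\ref{blow} excludes the positive sign. Hence $n(t)<1-\eps$ for large $t$, and
Proposition~\ref{scatter} gives alternative (1).

Alternative (2) excludes the other two. In case (1), $\langle u(t),Q\rangle\to0$ by the
Riemann--Lebesgue lemma. In case (3),
$|\langle u(t),Q\rangle|\ge\|Q\|_2(\|Q\|_2-\delta)>0$ for $t\ge t_0$. So exactly one
alternative holds. Finally, $\mathcal T\vec u(-t)$ is an even--odd solution with the same
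energy, which gives the backward statement.
\end{proof}

\appendix
\section{Auxiliary estimates for the absorption lemma}
\subsection{A density inequality}
The following inequalities are of Sz.-Nagy type \cite{Nagy}. The argument is that of
\cite[Lemma~A.2]{LWZ}, with a different exponent.

\begin{lem}\label{density}
Let $0\le\rho\in H^1\cap L^1$, $\mu=\|\rho\|_1$ and $d=\|\partial_x\rho\|_2^2$. Then
\[
\|\rho\|_\infty^3\le\tfrac34\mu d,\qquad\int\rho^7\le\tfrac1{12}\mu^3d^2 .
\]
\end{lem}
\begin{proof}
On $[0,1]$ we have $\sqrt{1+x^2}\ge1+(\sqrt2-1)x^2$, by concavity in $x^2$. The
substitution $x=s^{3/2}$ therefore gives
\[
I_0:=\int_0^1\sqrt{s-s^7}\,ds=\frac23\int_0^1\sqrt{1-x^2}\sqrt{1+x^2}\,dx
\ge\frac{(3+\sqrt2)\pi}{24}>0.5778>\frac1{\sqrt3}.
\]
Assume $\rho\ne0$, and write $y=\|\rho\|_\infty^3$ and $P=\int\rho^7$. The function
$\rho$ passes from $0$ to its maximum and back to $0$. Hence
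\[
2I_0\,y^{1/2}\le\int\sqrt{\rho-\rho^7/y^2}\;|\partial_x\rho|\,dx
\le(\mu-P/y^2)^{1/2}d^{1/2}.
\]
Thus $0\le P\le y^2\bigl(\mu-\frac{4y}{3d}\bigr)$. This forces $y\le\frac34\mu d$. The right
side is largest at $y=\mu d/2$, where it equals $\mu^3d^2/12$.
\end{proof}

\subsection{The size of the ground state}
\begin{lem}\label{margins}
The inequalities \eqref{marg} hold for some $\varrho_0\in(0,\frac16)$.
\end{lem}
\begin{proof}
Put $s=p/2$. We use $(Q')^2=Q^2\bigl(1-(Q/Q(0))^p\bigr)$, the substitution
$y=(Q/Q(0))^2$, and Cauchy--Schwarz:
\[
E_Q=\|Q'\|_2^2=(1+s)^{1/s}\int_0^1\sqrt{1-y^s}\,dy
\le b(s):=(1+s)^{1/s}\sqrt{\frac s{1+s}} .
\]
Now $s^2(\log b)'(s)=\frac{3s}{2(1+s)}-\log(1+s)$. This is at most $\frac65-\log4<0$ for
$3\le s\le4$, and at most $\frac32-\log5<0$ for $s\ge4$. For $p\ge6$ it follows that
$E_Q\le b(3)=(27/4)^{1/6}<1.38$, and hence
\[
N_Q\le\tfrac83E_Q<3.68,\qquad
2E_Q\Bigl(1+\frac2p\,2^{-p/2}\Bigr)\le\tfrac{25}{12}E_Q<2.875 .
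\]
Since $E_Q$ is continuous in $p$, \eqref{marg} persists for $p$ slightly below $6$.
\end{proof}

\end{document}
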